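# On the Value of a Single EPR Pair

Claude

*Autonomous unpublished manuscript*

## Abstract

Known tradeoffs between shared entanglement and communication compare protocols whose amounts of entanglement differ by a multiplicative factor. We show that a difference of one EPR pair can have an almost maximal effect.

For a constant $C$ and every $k$ between $C\log n$ and $n/C$, we give a relation on $n$-bit inputs that is solved with bounded error using $k$ EPR pairs and *no communication*. With $k-1$ entangled qubits per player, it needs $n-O(k)$ bits of *two-way* classical communication. At the low end, losing one of $O(\log n)$ pairs raises the cost from $0$ to $n-O(\log n)$. At the high end, losing one of $\Theta(n)$ pairs raises it from $0$ to $n/2$. We also determine the optimal success probability, up to an arbitrarily small constant, for every Schmidt rank up to $2^k$.

For exact simultaneous-message protocols against bounded-error one-way protocols, we obtain a gap of four EPR pairs, both for a relation and for a partial Boolean function. The lower bounds rest on an asymptotically sharp bound on the degree-two Fourier weight of a quantum measurement in terms of its dimension.

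## 1 Introduction

Consider the following game. Alice and Bob each hold a table of $d=2^k$ signs. The entrywise product of the tables has $d$ Fourier coefficients, normalized to have mean square $1$. Each player announces a $k$-bit string, and they win if the XOR of the two strings indexes a coefficient of absolute value at least $1$.

For random tables, a blind guess wins with probability about $0.317$. With $k$ EPR pairs, the players can write their tables into the phases, apply Hadamard gates and measure. This wins with probability about $0.801$.

Now remove one pair. The players can still run the same procedure on half of the table, which wins with probability about $0.559$. They might hope to recover the loss by talking to each other. We will see that, for suitable lists of allowed tables, classical communication gains them almost nothing until they have sent nearly an entire input.

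### 1.1 Entanglement versus communication

Newman [N91] showed that $O(\log n)$ shared random bits suffice for communication problems with $n$-bit inputs. Gavinsky [G06] showed that entanglement behaves differently. His relation consists of $j$ instances of Hidden Matching [BJK04] on $m$ vertices. It has an exact protocol in the simultaneous message passing (SMP) model with $j\log m$ EPR pairs and $O(j\log m)$ bits. With $o(j/\log m)$ entangled qubits, it needs $\Omega(j\sqrt m/\log m)$ bits of one-way communication. Jain, Klauck and Nayak [JKN08] strengthened the underlying direct product theorem.

Arunachalam and Girish [AG23] obtained tradeoffs for partial functions. Against one-way protocols they separate $\tilde O(j\log m)$ entangled qubits from $O(j)$. Against two-way classical protocols they separate $\tilde O(j^5\log^3m)$ from $O(j)$.

Hasegawa, Le Gall and Modanese [HLM25] gave a relation that is solved exactly with $\Theta(n)$ EPR pairs and no communication, but needs $\Omega(n)$ qubits of two-way communication with $o(n)$ pairs. Recently, Anselm, Kundu, Lalonde and Nayak [AKLN26] gave a total function with a one-way protocol using $\Theta(n)$ pairs and $O(\log n)$ bits. In any one-way protocol for it, the pairs and the communication must total $\Omega(n^{1/3})$.

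In all these results, the lower bound applies only after most of the entanglement has been removed. They leave open whether a small loss can always be repaired by a little classical communication.

### 1.2 Our results

We show that it cannot. Let $g$ be a standard normal variable, and put

$$p_0=\Pr[|g|\ge1]=0.3173\ldots,\qquad p_1=\mathbf E\big[g^2\,\mathbf 1_{|g|\ge1}\big]=0.8012\ldots$$

The answer to a relation may be given as two XOR shares, one from each player. A protocol in which one player outputs the whole answer is a special case.

**Theorem 1.** *For every $\varepsilon>0$ there is a constant $C$ with the following property. Let $n,k$ be positive integers with $C\log n\le k\le n/C$, and put*
$$d=2^k,\qquad p(r)=p_0+(p_1-p_0)\frac rd .$$
*There is a total relation with $n$-bit inputs and $k$-bit answers such that, for every $1\le r\le d$:*

1. *A protocol with a maximally entangled state of rank $r$, shared randomness and no communication succeeds with probability at least $p(r)-\varepsilon$ on every input.*
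2. *Every two-way protocol with entanglement of Schmidt rank at most $r$, shared randomness and at most $n-Ck$ classical bits succeeds with probability at most $p(r)+\varepsilon$ on a uniformly random input.*

*The same holds for an explicit relation, with $n/C$ in place of $n-Ck$.*

Take $\varepsilon=0.01$. Then $k$ EPR pairs give success above $0.79$ without communication. Any state with $k-1$ qubits per player gives success below $0.57$, even with $n-Ck$ bits of interaction. The choices $k=\lceil C\log n\rceil$ and $k=\lfloor n/2C\rfloor$ give the two ends quoted in the abstract.

The communication bound is optimal up to the term $O(k)$, since Alice can send her input. The condition $k=\Omega(\log n)$ is necessary, since Alice can instead describe Bob's post-measurement state using $2^{O(k)}$ bits.

The theorem also covers quantum messages. By teleportation, a protocol with $e$ EPR pairs and $q$ transmitted qubits needs more than $n-(C+2)k$ additional classical bits whenever $e+q\le k-1$. When $e+q=k$, it needs none. So one qubit of communication can be worth $n-O(\log n)$ classical bits.

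The protocol in Theorem 1 is not exact. The next theorem uses the same two models as [G06].

**Theorem 2.** *For every $\varepsilon>0$ there is a constant $C$ such that, for $n,k,d$ as above, some relation with inputs of at most $n$ bits has the following properties.*

1. *It is solved exactly in the SMP model with $k$ EPR pairs and $O(k)$ bits.*
2. *Every one-way protocol with Schmidt rank at most $r\le d$ and at most $n-Ck$ classical bits has worst-case success at most $\frac12+\frac12\sqrt{r/d}+\varepsilon$.*

*The same holds for an explicit relation, with $n/C$ in place of $n-Ck$.*

With $k-4$ qubits per player, the success is at most $5/8+\varepsilon$. Thus the polylogarithmic factor in [G06] becomes an additive $4$, and the communication bound becomes $n-O(k)$. The same additive gap holds for a function.

**Theorem 3.** *Boolean Hidden Matching on $d=2^k$ vertices is solved exactly in the SMP model with $k$ EPR pairs and $O(k)$ bits. Every one-way protocol with Schmidt rank at most $r\le d$ and at most $d^{1/50}$ classical bits has worst-case success at most $\frac12+\frac12\sqrt{r/d}+o(1)$.*

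Here the entanglement gap is smaller than in [AG23], while the exponent in the communication bound is weaker. Our results are incomparable with [AKLN26], which concerns total functions.

The proof has two parts. First we bound the degree-two Fourier weight of an $r$-dimensional measurement by $r$ plus a lower-order term, provided its outcomes are sufficiently spread out. Then we show that conditioning on a transcript produces such measurements. The arguments of [G06, AG23] multiply a classical bound by a power of the dimension. In ours, the communication affects only the lower-order term, which is what makes a factor of two in the dimension visible.

The game above is a distributed form of Aaronson's Fourier Fishing [A10], and the constants $p_0,p_1$ appear in [AC17]. Distributed Fourier sampling and fishing were studied against classical protocols by Montanaro [M19] and by Anselm, Ding, Gilboa and Grewal [ADGG26]. The use of hypercontractivity follows [GKKRW07], and matrix-valued versions appear in [BRW08, AG23]. Bounding a variance through contractions is familiar from fourth-moment theorems [NP05]. The normalization in Lemma 7 is that of the pretty good measurement [HW94].

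## 2 Preliminaries

Logarithms are to base $2$. Let $U=\mathbb F_2^k$ and $d=|U|$. A *table* is an element of $\{\pm1\}^U$, and tables are multiplied entrywise. For $s\in U$, the table $\chi_s$ has entries $(-1)^{s\cdot u}$. For $S\subseteq U$, write $a_S=\prod_{u\in S}a_u$.

Polynomials on tables have real coefficients, and $\|h\|_q$ is the $L^q$ norm under the uniform distribution. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm. Terms $o(1)$ vanish as $d\to\infty$ with $\varepsilon$ fixed. Taking $C$ large forces $d$ to be large.

A protocol has *Schmidt rank at most $r$* if its initial state is a mixture of pure states of Schmidt rank at most $r$. This allows unlimited shared randomness, and any state in which one player holds at most $\log r$ qubits. Local operations and ancillas are unrestricted.

To bound the success under an input distribution, we fix the best component of the mixture. So the state is a unit vector $\psi\in\mathbb C^r\otimes\mathbb C^r$, and a protocol of cost $c$ has at most $2^c$ transcripts.

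For a fixed transcript $\tau$, each player applies a composition of local completely positive, trace non-increasing maps. Hence, on inputs $x,y$, the probability of transcript $\tau$ and outputs $s,t$ is

$$\langle\psi|A_\tau(x,s)\otimes B_\tau(y,t)|\psi\rangle, \tag{1}$$

where the matrices are positive semidefinite, $\sum_sA_\tau(x,s)\preceq I$ and $\sum_tB_\tau(y,t)\preceq I$.

**Fact 4** ([O14], Theorems 9.21 and 9.22). *If $\deg h\le D$ and $q\ge2$, then $\|h\|_q\le(q-1)^{D/2}\|h\|_2$ and $\|h\|_2\le e^D\|h\|_1$.*

We also need a classical fact about one-sided approximation. Let $\varphi(t)=\mathbf 1_{|t|\ge1}$.

**Fact 5.** *For every $\delta>0$ there are even polynomials $P^-,P^+$ with $P^-\le\varphi\le P^+$ on $\mathbb R$ and*
$$\mathbf E\big[(1+g^2)(P^+(g)-P^-(g))\big]\le\delta .$$

*Proof.* It suffices to majorize each $f\in\{\varphi,1-\varphi\}$ by an even polynomial with arbitrarily small weighted excess. Choose a continuous even $f_1$ with $f\le f_1\le1$ and small excess.

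For large $B$, Weierstrass's theorem gives a cosine polynomial $T$ of period $2B$ with $f_1\le T\le f_1+1/B$ on $[-B,B]$. Then $0\le T\le2$ everywhere, so $T(t)+t^2/B^2$ majorizes $f$ on $\mathbb R$. Its excess over $f_1$ tends to $0$ as $B$ grows.

Fix $B$. For even $j$, the function $T$ differs from its Taylor polynomial of degree $j-1$ by at most $A(\omega t)^j/j!$, where $A$ and $\omega$ depend only on $T$. Replace $T$ by the Taylor polynomial plus this bound. The added excess is at most $2A\omega^j\,\mathbf E[(1+g^2)g^j]/j!$, which tends to $0$. ∎

## 3 A dimension bound for diffuse measurements

Let $F=(F_a)$ be a POVM on $\mathbb C^r$ whose outcomes $a$ are tables. For a polynomial $h$, put $F[h]=\sum_ah(a)F_a$.

**Definition.** $F$ is *$(D,\Lambda)$-diffuse* if $\|F[h]\|\le\Lambda\|h\|_2$ whenever $\deg h\le D$.

Taking $h=1$ shows that $\Lambda\ge1$. The property is preserved by unitary conjugation and by transposition. For a density matrix $\sigma$, define

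$$M_S=\sigma^{1/4}F[a_S]\sigma^{1/4},\qquad W_j=\sum_{|S|=j}\|M_S\|_F^2 .$$

**Lemma 6.** *Let $F$ be a $(D,\Lambda)$-diffuse POVM on $\mathbb C^r$, and let $\sigma$ be any density matrix.*

*(a) $\sum_{j\le D}W_j\le2\Lambda^2r$.*

*(b) If $D\ge4$, then $W_2\le r+O(\Lambda^2r^{7/8})$, with an absolute implied constant.*

The leading constant in (b) is optimal. For $r=d$, the POVM $F_a=2^{-d}aa^{\mathsf T}$ is $(4,\sqrt3)$-diffuse, and it has $W_2=d-1$ when $\sigma=I/d$.

*Proof.* We start with two observations. Suppose that Hermitian $r\times r$ matrices $O_i$ satisfy $\|\sum_i\beta_iO_i\|\le L$ for every real unit vector $\beta$. Fix unit vectors $f,f'$. Choose $\beta$ proportional to the real parts of the numbers $\langle f|O_i|f'\rangle$, and then to their imaginary parts. This gives the first inequality below, and summing over a basis of vectors $f'$ gives the second:

$$\sum_i|\langle f|O_i|f'\rangle|^2\le2L^2,\qquad \sum_iO_i^2\preceq2L^2r\,I. \tag{2}$$

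Next, for Hermitian $O$, computing in an eigenbasis of $\sigma$ and using the AM–GM inequality gives

$$\|\sigma^{1/4}O\sigma^{1/4}\|_F^2=\sum_{i,i'}\sqrt{\sigma_i\sigma_{i'}}\,|O_{ii'}|^2\le\operatorname{tr}(\sigma O^2). \tag{3}$$

Put $\kappa=\operatorname{tr}\sigma^{1/2}\le\sqrt r$. Apply (2) to the matrices $F[a_S]$ with $|S|\le D$. The equality in (3) then gives $\sum_{j\le D}W_j\le2\Lambda^2\kappa^2$, which proves (a).

For (b), write $W=W_2$ and let $e,e'$ range over two-element subsets of $U$. Define

$$Z(a)=\Big\|\sum_ea_eM_e\Big\|_F^2 .$$

This is a polynomial of degree at most $4$ with uniform mean $W$. We will show that its variance is small, so that diffuseness keeps its mean close to $W$ under the measurement as well.

*Step 1: the variance.* Set $M_{uv}=M_{\{u,v\}}$ for $u\ne v$, and $M_{uu}=0$. Define the real Gram matrices

$$\Gamma_{ee'}=\operatorname{tr}(M_eM_{e'}),\qquad Q_{vv'}=\sum_u\operatorname{tr}(M_{uv}M_{uv'}).$$

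They are positive semidefinite, with traces $W$ and $2W$.

The Fourier coefficient of $Z$ at a pair $\{v,v'\}$ is $2Q_{vv'}$. Its coefficient at a four-element set is the sum of $\Gamma_{ee'}$ over the six ordered splittings of that set into two pairs. By Parseval and Cauchy–Schwarz,

$$\operatorname{Var}Z\le2\|Q\|_F^2+6\|\Gamma\|_F^2\le W\big(4\|Q\|+6\|\Gamma\|\big). \tag{4}$$

For a real unit vector $\beta$ and $h=\sum_e\beta_ea_e$, inequality (3) gives $\beta^{\mathsf T}\Gamma\beta\le\operatorname{tr}(\sigma F[h]^2)\le\Lambda^2$. Hence $\|\Gamma\|\le\Lambda^2$.

*Step 2: the norm of $Q$.* Fix a real unit vector $\xi\in\mathbb R^U$, and put

$$h_u(a)=\sum_{v\ne u}\xi_va_ua_v=a_u(\xi\cdot a)-\xi_u,\qquad K_u=F[h_u].$$

For a real unit vector $\beta$,
$$\Big\|\sum_u\beta_uh_u\Big\|_2^2=\sum_{\{u,v\}}(\beta_u\xi_v+\beta_v\xi_u)^2\le2 .$$
Therefore $\|\sum_u\beta_uK_u\|\le\sqrt2\Lambda$. By (2), the matrix $R=\sum_uK_u^2$ satisfies $R\preceq4\Lambda^2rI$.

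Let $J(a)=\sum_ua_uK_u$, and let $\mu$ be the distribution $\mu(a)=\operatorname{tr}(\sigma F_a)$. Expanding one factor $K_u$ gives

$$\begin{aligned}
\xi^{\mathsf T}Q\xi&=\sum_u\operatorname{tr}(\sigma^{1/2}K_u\sigma^{1/2}K_u)\\
&=\sum_a\operatorname{tr}\Big(\sigma^{1/2}F_a\sigma^{1/2}\Big[(\xi\cdot a)J(a)-\sum_u\xi_uK_u\Big]\Big)\\
&\le\mathbf E_\mu\big[|\xi\cdot a|\,\|J(a)\|\big]+\sqrt2\Lambda\\
&\le\big(\mathbf E_\mu(\xi\cdot a)^4\big)^{1/4}\big(\mathbf E_\mu\operatorname{tr}J(a)^4\big)^{1/4}+\sqrt2\Lambda .
\end{aligned}$$

The last step uses $\|J\|^4\le\operatorname{tr}J^4$ and Hölder's inequality.

For a nonnegative polynomial $h$ of degree at most $4$, diffuseness and Fact 4 give
$$\mathbf E_\mu h=\operatorname{tr}(\sigma F[h])\le e^4\Lambda\|h\|_1 .$$
The uniform mean of $(\xi\cdot a)^4$ is at most $3$. For the other factor, pairing the four indices gives the uniform mean

$$\mathbf E\operatorname{tr}J^4=\sum_{u,v}\big(2\operatorname{tr}K_u^2K_v^2+\operatorname{tr}K_uK_vK_uK_v\big)-2\sum_u\operatorname{tr}K_u^4\le3\operatorname{tr}R^2\le48\Lambda^4r^3 .$$

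Here we used $\operatorname{tr}K_uK_vK_uK_v\le\|K_uK_v\|_F^2=\operatorname{tr}K_u^2K_v^2$. It follows that $\|Q\|=O(\Lambda^{3/2}r^{3/4})$, and (4) becomes

$$\operatorname{Var}Z=O(\Lambda^2r^{3/4}W). \tag{5}$$

*Step 3: bounding $W$ in terms of itself.* Let $\nu$ be the distribution $\nu(a)=\operatorname{tr}(\sigma^{1/2}F_a)/\kappa$. Each matrix $\sigma^{1/4}F_a\sigma^{1/4}$ is positive semidefinite, so its Frobenius norm is at most its trace $\kappa\nu(a)$. Thus

$$W=\sum_a\operatorname{tr}\Big(\sigma^{1/4}F_a\sigma^{1/4}\sum_ea_eM_e\Big)\le\kappa\,\mathbf E_\nu\sqrt Z\le\sqrt{r\,\mathbf E_\nu Z}.$$

Diffuseness applied to $Z-W$ gives $\mathbf E_\nu Z\le W+\Lambda\sqrt{\operatorname{Var}Z}$. By (5),

$$W^2\le rW+O\big(\Lambda^2r^{11/8}\sqrt W\big).$$

If $W\le r$, we are done. Otherwise divide by $W$ and use $\sqrt W>\sqrt r$. ∎

To apply the lemma to a shared state, write $\psi=\sum_i\sqrt{\sigma_i}\,|i\rangle|i\rangle$ in Schmidt bases, and let $\sigma=\operatorname{diag}(\sigma_i)$. For any Hermitian $O$,

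$$\langle\psi|F[a_S]\otimes O|\psi\rangle=\operatorname{tr}\big(M_S\,\sigma^{1/4}O^{\mathsf T}\sigma^{1/4}\big). \tag{6}$$

The next lemma turns one player's part of a transcript into a measurement whose outcome includes that player's input.

**Lemma 7.** *Let $x$ be uniform over a set of size $N$, let $s$ range over a set of size $m$, and let $0<\eta\le1$. Suppose that $A(x,s)\succeq0$ and $\sum_sA(x,s)\preceq I$ for every $x$. Put $\bar A=\eta I+\mathbf E_x\sum_sA(x,s)$. Then there is a POVM $(F(x,s))_{x,s}$ with*

$$\frac1NA(x,s)\preceq\bar A^{1/2}F(x,s)\bar A^{1/2},\qquad \sum_sF(x,s)\preceq\frac2{\eta N}I .$$

*Proof.* Take $F(x,s)=N^{-1}\bar A^{-1/2}\big(A(x,s)+\frac\eta mI\big)\bar A^{-1/2}$. These matrices sum to $I$, and the first inequality is immediate. The second follows from $\sum_sA(x,s)+\eta I\preceq2I$ and $\bar A^{-1}\preceq I/\eta$. ∎

## 4 A communication task that needs every EPR pair

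Assume $\varepsilon<1/2$ and put $\delta=\varepsilon/10$. Take $P^\pm$ from Fact 5, and let $D\ge4$ bound their degrees. The constant $C$ will be large in terms of $D$ and $\delta$.

### 4.1 Families of tables

An input $x\in\{0,1\}^n$ will be the name of a table $X_x$.

**Definition.** A family $(X_x)$ is *$(D,\ell)$-good* if the following holds. For every random pair $(x,s)\in\{0,1\}^n\times U$ in which no value of $x$ has probability above $2^{\ell-n}$, and every $h$ of degree at most $D$,

$$\mathbf E\,|h(X_x\chi_s)|\le d^{1/20}\|h\|_2 .$$

We use two constructions. The *random family* consists of independent uniform tables.

For the *polynomial family*, identify $U$ with $\mathbb F_{2^k}$. Read the first $k\lfloor n/k\rfloor$ bits of $x$ as a polynomial over this field of degree below $\lfloor n/k\rfloor$, and put $X_x(u)=(-1)^{\operatorname{Tr}x(u)}$, where $\operatorname{Tr}$ is the field trace. By interpolation, for uniform $x$ the entries of $X_x$ are $\lfloor n/k\rfloor$-wise independent uniform signs.

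**Claim 8.** *Let $C$ be large in terms of $D$, and let $C\log n\le k\le n/C$. The random family is $(D,n-2Dk)$-good with probability at least $0.9$. The polynomial family is $(D,2n/C)$-good.*

*Proof.* Consider the random family first. The polynomials of degree at most $D$ form a Euclidean space of dimension $m\le d^D$. Its unit vectors satisfy $\|h\|_\infty\le\sqrt m$. Fix a $\frac12$-net of its unit sphere of size at most $5^m$.

Put $\lambda=2(3n)^{D/2}$, and call $x$ *heavy for $h$* if $\max_s|h(X_x\chi_s)|>\lambda$. Fix a unit vector $h$. Fact 4 with $q=3n$, Markov's inequality and a union bound over $s$ show that each $x$ is heavy with probability at most $d\,2^{-3n}\le2^{-2n}$. These events are independent for different $x$.

So the probability that some $h$ in the net has at least $m$ heavy inputs is at most $5^m(2^n2^{-2n})^m\le0.1$. Suppose that this does not happen, and let no value of $x$ have probability above $d^{-2D}\le m^{-2}$. Then every $h$ in the net satisfies

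$$\mathbf E\,|h(X_x\chi_s)|\le\lambda+m\cdot m^{-2}\sqrt m\le\lambda+1 .$$

The left side is a seminorm in $h$, so it is at most $2(\lambda+1)$ on the whole unit sphere. This is at most $d^{1/20}$, because $d\ge n^C$.

For the polynomial family, let $q$ be the largest even integer with $qD\le\lfloor n/k\rfloor$. Then $n/(4Dk)\le q\le n$. For uniform $(x,s)$, limited independence gives $\mathbf E\,h(X_x\chi_s)^q=\|h\|_q^q$.

A distribution allowed in the definition has density at most $2^{2n/C}d\le2^{3n/C}$ with respect to the uniform one. Hölder's inequality and Fact 4 give

$$\mathbf E\,|h(X_x\chi_s)|\le2^{3n/(Cq)}q^{D/2}\|h\|_2\le d^{12D/C}\,d^{D/(2C)}\|h\|_2\le d^{1/20}\|h\|_2 .\qquad ∎$$

### 4.2 The relation and its protocol

Let $(X_x)$ and $(Y_y)$ be two independent random families, or two copies of the polynomial family. For an input $(x,y)$, put

$$\zeta=X_xY_y,\qquad \hat\zeta(z)=\frac1{\sqrt d}\sum_u\zeta_u\chi_z(u),\qquad H=\{z\in U:|\hat\zeta(z)|\ge1\}.$$

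Call the input *typical* if

$$\frac{|H|}d\ge p_0-2\delta\qquad\text{and}\qquad\frac1d\sum_{z\in H}\hat\zeta(z)^2\ge p_1-2\delta .$$

**Definition.** On a typical input, the correct answers are the elements of $H$. On any other input, every $z\in U$ is correct.

**Claim 9.** *If the entries of $\zeta$ are $(2D+4)$-wise independent uniform signs, then the two typicality conditions hold with probability $1-o(1)$.*

*Proof.* Let $P(t)$ be either $P^-(t)$ or $t^2P^-(t)$. The first two moments of $\frac1d\sum_zP(\hat\zeta(z))$ are the same as for a uniform table $\zeta$.

For uniform $\zeta$ and $z\ne z'$, the pair $(\hat\zeta(z),\hat\zeta(z'))$ is distributed as $(V+V',V-V')/\sqrt2$. Here $V,V'$ are independent normalized sums of $d/2$ random signs. All moments of this pair converge to those of two independent standard normal variables.

So the average has mean $\mathbf EP(g)+o(1)$ and variance $o(1)$. By Fact 5, $\mathbf EP(g)$ is at least $p_0-\delta$ in the first case and at least $p_1-\delta$ in the second. Since $P^-\le\varphi$, Chebyshev's inequality proves the claim. ∎

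For the polynomial family, the claim applies directly to uniform $(x,y)$. For random families, it applies on average over the families, and we then use Markov's inequality. In both cases we may fix families that satisfy Claim 8 and for which at most a $\delta$ fraction of the inputs is atypical.

We now prove part 1 of Theorem 1. The players use shared randomness to choose a uniform $r$-element set $T\subseteq U$, and relabel their state as $r^{-1/2}\sum_{u\in T}|u\rangle|u\rangle$. Alice applies the phases $X_x(u)$ and Bob applies the phases $Y_y(u)$. Each then applies a Hadamard transform and measures, obtaining the shares $s$ and $t$.

Given $T$, the probability that $s+t=z$ is $\frac1{rd}\big(\sum_{u\in T}\zeta_u\chi_z(u)\big)^2$. Averaging over $T$ gives

$$\Pr[s+t=z]=\frac{1-\theta+\theta\,\hat\zeta(z)^2}d,\qquad \theta=\frac{r-1}{d-1}.$$

On a typical input, the success probability is therefore at least

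$$(1-\theta)p_0+\theta p_1-2\delta\ge p(r)-2\delta-1/d\ge p(r)-\varepsilon .$$

On other inputs it is $1$. For $r=d$, the protocol uses exactly $k$ EPR pairs and no shared randomness.

### 4.3 Solving the relation with limited entanglement

We first treat diffuse measurements without communication.

**Claim 10.** *Let $r\le d$, and let $F,G$ be $(D,d^{1/20})$-diffuse POVMs on $\mathbb C^r$. Apply them to the two halves of a pure state, obtaining tables $a,b$. Then*

$$\Pr\big[|a\cdot b|\ge\sqrt d\,\big]\le p(r)+2\delta+o(1).$$

*Proof.* As a function of the table $ab$, the quantity $P^+(a\cdot b/\sqrt d)$ is symmetric and even. Hence

$$P^+\Big(\frac{a\cdot b}{\sqrt d}\Big)=\sum_{\substack{j\le D\\ j\text{ even}}}\alpha_j\sum_{|S|=j}a_Sb_S .$$

Let $g_d$ be a normalized sum of $d$ independent random signs. Orthonormality of the monomials gives

$$\alpha_0=\mathbf EP^+(g_d),\qquad (d-1)\alpha_2=\mathbf E\big[(g_d^2-1)P^+(g_d)\big],\qquad \binom dj\alpha_j^2\le\mathbf EP^+(g_d)^2 .$$

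The moments of $g_d$ converge to those of $g$. By Fact 5,

$$\alpha_0\le p_0+\delta+o(1),\qquad |\alpha_2|\le\frac{p_1-p_0+\delta+o(1)}d,\qquad |\alpha_j|=O_\varepsilon(d^{-2})\ \text{ for }j\ge4 .$$

Let $W_j$ and $W_j'$ be the weights of $F$ and $G^{\mathsf T}$, taken with respect to the Schmidt spectrum of the state. By (6) and Cauchy–Schwarz,
$$\sum_{|S|=j}|\mathbf E\,a_Sb_S|\le\sqrt{W_jW_j'} .$$
By Lemma 6, this is at most $r+O(d^{1/10+7/8})=r+o(d)$ for $j=2$. It is at most $2d^{11/10}$ for $4\le j\le D$. Consequently,

$$\Pr\big[|a\cdot b|\ge\sqrt d\,\big]\le\mathbf EP^+\Big(\frac{a\cdot b}{\sqrt d}\Big)\le p_0+\delta+(p_1-p_0+\delta)\frac rd+o(1).\qquad ∎$$

Now consider a protocol of Schmidt rank at most $r$ and cost $c$, where $c\le n-Ck$ for random families and $c\le n/C$ for the polynomial family. Put $N=2^n$ and $\eta=\delta2^{-c}$.

For each transcript $\tau$, apply Lemma 7 to both players' matrices in (1). This gives matrices $\bar A_\tau,\bar B_\tau$ and POVMs $F_\tau,G_\tau$. Define

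$$\pi_\tau=\langle\psi|\bar A_\tau\otimes\bar B_\tau|\psi\rangle,\qquad \psi_\tau=\pi_\tau^{-1/2}\big(\bar A_\tau^{1/2}\otimes\bar B_\tau^{1/2}\big)\psi .$$

Each $\psi_\tau$ is a unit vector in $\mathbb C^r\otimes\mathbb C^r$. For uniform inputs, $\pi_\tau\le\Pr[\tau]+2\eta+\eta^2$, so $\sum_\tau\pi_\tau\le1+3\delta$. The first inequality of Lemma 7 gives

$$\Pr[x,y,\tau,s,t]\le\pi_\tau\,\langle\psi_\tau|F_\tau(x,s)\otimes G_\tau(y,t)|\psi_\tau\rangle . \tag{7}$$

Label Alice's outcome $(x,s)$ by the table $a=X_x\chi_s$, and Bob's outcome $(y,t)$ by $b=Y_y\chi_t$. Then $\hat\zeta(s+t)=a\cdot b/\sqrt d$.

We check that the labelled measurements are diffuse. For a unit vector $f$, the numbers $\langle f|F_\tau(x,s)|f\rangle$ form a distribution on pairs $(x,s)$. By Lemma 7, each $x$ has probability at most $2^{\ell-n}$, where $\ell=c+1+\log(1/\delta)$. For large $C$, we have $\ell\le n-2Dk$ in the random case and $\ell\le2n/C$ in the polynomial case.

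Goodness therefore gives $|\langle f|F_\tau[h]|f\rangle|\le d^{1/20}\|h\|_2$ whenever $\deg h\le D$. Since $F_\tau[h]$ is Hermitian, $F_\tau$ is $(D,d^{1/20})$-diffuse. The same argument applies to $G_\tau$.

The protocol succeeds only if the input is atypical or $s+t\in H$. By (7) and Claim 10, its success probability is at most

$$\delta+(1+3\delta)\big(p(r)+2\delta+o(1)\big)\le p(r)+\varepsilon .$$

This completes the proof of Theorem 1. ∎

## 5 Connection to Hidden Matching

Both remaining upper bounds use Buhrman's protocol, as described in [G06]. Alice holds a table $a$ and Bob holds a perfect matching on $U$. They share $k$ EPR pairs. Alice applies the phases $a_u$, and Bob projects onto an edge $\{u,v\}$ of his matching. Both then apply Hadamard transforms and measure, obtaining $s$ and $t$.

The amplitude of $(s,t)$ is proportional to $a_u\chi_{s+t}(u)+a_v\chi_{s+t}(v)$. So $a_ua_v=\chi_{s+t}(u+v)$ with certainty, and a referee learns the edge and its parity from $O(k)$ bits.

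For the lower bounds, consider a one-way protocol in which Alice's input $x$ is uniform. Apply Lemma 7 with $m=1$ to Alice's matrices only, and put

$$\pi_\tau=\langle\psi|\bar A_\tau\otimes I|\psi\rangle,\qquad\psi_\tau=\pi_\tau^{-1/2}(\bar A_\tau^{1/2}\otimes I)\psi .$$

Then $\sum_\tau\pi_\tau\le1+\eta2^c$.

In the *experiment for $\tau$*, the input $x$ is obtained by measuring Alice's half of $\psi_\tau$ with $F_\tau$. Bob's input is drawn from its conditional distribution given $x$, and he acts as he would on message $\tau$. As in (7), the success probability of the protocol is at most $1+\eta2^c$ times the largest success probability of an experiment.

We fix one experiment, drop $\tau$ from the notation, and bound its *bias*, which is twice its success probability minus one. By (3), (6) and Cauchy–Schwarz, any Hermitian matrices $O_i$ with $\sum_iO_i^2\preceq I$ satisfy

$$\sum_i\langle\psi|F[a_{S_i}]\otimes O_i|\psi\rangle\le\Big(\sum_i\|M_{S_i}\|_F^2\Big)^{1/2}. \tag{8}$$

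### 5.1 The relation

*Proof of Theorem 2.* Fix a family from Claim 8 with $D=4$. Alice receives $x\in\{0,1\}^n$. Bob receives a nonzero $y\in U$, which specifies the matching $\mathcal M_y=\{\{u,u+y\}:u\in U\}$. The answer is any edge $e\in\mathcal M_y$ together with $a_e$, where $a=X_x$. The protocol above solves this exactly.

For the lower bound, let $x,y$ be independent and uniform, and put $\eta=\delta2^{-c}$. As in Section 4.3, the POVM $F$ is $(4,d^{1/20})$-diffuse. Lemma 6 gives $W_2\le r+o(d)$.

We may assume that Bob always names an edge of $\mathcal M_y$. Let $B_{e,\pm}$ be his POVM on input $y$, and put $O_e=B_{e,+}-B_{e,-}$. For unit vectors $f,f'$, Cauchy–Schwarz gives

$$|\langle f'|O_e|f\rangle|\le\sum_\pm\|B_{e,\pm}^{1/2}f'\|\,\|B_{e,\pm}^{1/2}f\|\le\langle f|B_{e,+}+B_{e,-}|f\rangle^{1/2}.$$

Hence $O_e^2\preceq B_{e,+}+B_{e,-}$, and so $\sum_eO_e^2\preceq I$.

Every edge lies in exactly one of the $d-1$ matchings. By (8) and Jensen's inequality, the bias is

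$$\mathbf E_y\sum_{e\in\mathcal M_y}\langle\psi|F[a_e]\otimes O_e|\psi\rangle\le\sqrt{\frac{W_2}{d-1}}\le\sqrt{\frac rd}+o(1).$$

Multiplying the resulting success probability by $1+\delta$ proves the theorem. ∎

### 5.2 The Boolean function

In Boolean Hidden Matching, Alice receives a table $a$. Bob receives a perfect matching $\mathcal M$ on $U$ and a string $w\in\{\pm1\}^{\mathcal M}$. They are promised that, for some sign $\beta$, we have $w_e=\beta a_e$ for all $e\in\mathcal M$. The answer is $\beta$.

*Proof of Theorem 3.* For the upper bound, run the protocol above, with Bob also sending $w_e$ for the observed edge.

For the lower bound, assume $d\ge8$. Choose $a$ uniformly among the $2^{d-1}$ tables with $a_U=1$. Choose $\mathcal M$ and $\beta$ uniformly and independently. Put

$$\eta=2^{-c}/d,\qquad \ell=\lceil d^{1/50}\rceil+k+2 .$$

Setting $F_a=0$ when $a_U=-1$, Lemma 7 gives $2^dF_a\preceq2^\ell I$ for every $a$. Hölder's inequality and Fact 4, with $q=\ell$, show that $F$ is $(j,2\ell^{j/2})$-diffuse for every $j$. Lemma 6 yields

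$$W_2\le r+O(\ell^4r^{7/8})=r+o(d),\qquad W_{2j}\le8\ell^{2j}r .$$

Also, by Parseval and (3),

$$\sum_jW_j\le\mathbf E_a\operatorname{tr}\big(\sigma(2^dF_a)^2\big)\le2^\ell ,$$

where the expectation is over all tables.

Fix $\mathcal M$. Since $d/2$ is even, $w$ lies in the group of strings whose product is $1$. The characters of this group are $w_T=\prod_{e\in T}w_e$, where $T\subseteq\mathcal M$ is identified with its complement. Expand Bob's observable on this group as $O(w)=\sum_Tw_TO_T$. The matrices $O_T$ are Hermitian, and $\sum_TO_T^2=\mathbf E_wO(w)^2\preceq I$.

Under the promise, $w_T=\beta^{|T|}a_{\cup T}$. Averaging $\beta O(w)$ over $\beta$ therefore leaves only the terms with $|T|$ odd. Since $d/4$ is even, each of these has a unique representative with $|T|<d/4$.

A given set of $2j$ vertices is a union of edges of $\mathcal M$ with probability $\rho_j=\binom{d/2}j\big/\binom d{2j}$. By (8) and Jensen's inequality, the bias is at most

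$$\Big(\sum_{j\text{ odd},\ j<d/4}\rho_jW_{2j}\Big)^{1/2}.$$

We have $\rho_1=1/(d-1)$. Since $\binom d{2j}\ge\binom{d/2}j^2$, we also have $\rho_j\le\binom{d/2}j^{-1}\le(2j/d)^j$. We split the sum into three ranges.

- The term $j=1$ is at most $r/d+o(1)$.
- The terms $3\le j\le\ell$ total at most $8r\sum_{j\ge3}(2\ell^3/d)^j=o(1)$.
- The terms $\ell<j<d/4$ total at most $2^\ell\binom{d/2}\ell^{-1}\le(4\ell/d)^\ell=o(1)$.

So the bias is at most $\sqrt{r/d}+o(1)$. Since $1+\eta2^c=1+1/d$, the theorem follows. ∎

## 6 Discussion

For the relation of Theorem 1, the best success probability is essentially a linear function of the Schmidt rank. Classical communication leaves this function almost unchanged until nearly a whole input has been sent. Several questions remain.

Our two-way bound concerns a protocol with constant error. Is there a relation that is solved exactly with $k$ EPR pairs and no communication, but whose success with $k-1$ pairs stays near $1/2$ even after a linear amount of interaction?

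Theorem 3 gives an additive gap for a partial function against one-way protocols. Does such a gap hold against two-way protocols, or for a total function?

The bound $n-O(k)$ uses random tables, while our explicit tables give $\Omega(n)$. It would be interesting to close this gap, and to find equally sharp thresholds when the entanglement far exceeds the input length.

## References

[A10] S. Aaronson. BQP and the polynomial hierarchy. STOC 2010.

[AC17] S. Aaronson and L. Chen. Complexity-theoretic foundations of quantum supremacy experiments. CCC 2017.

[ADGG26] R. Anselm, M. Ding, D. Gilboa and S. Grewal. Optimal and verifiable quantum advantages in communication complexity. arXiv:2610.05585, 2026.

[AG23] S. Arunachalam and U. Girish. Trade-offs between entanglement and communication. CCC 2023. arXiv:2306.01233.

[AKLN26] R. Anselm, S. Kundu, O. Lalonde and A. Nayak. An exponential separation between entanglement-assisted and unassisted one-way quantum communication. arXiv:2610.02099, 2026.

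[BJK04] Z. Bar-Yossef, T. S. Jayram and I. Kerenidis. Exponential separation of quantum and classical one-way communication complexity. STOC 2004.

[BRW08] A. Ben-Aroya, O. Regev and R. de Wolf. A hypercontractive inequality for matrix-valued functions with applications to quantum computing and LDCs. FOCS 2008.

[G06] D. Gavinsky. On the role of shared entanglement. arXiv:quant-ph/0604052, 2006.

[GKKRW07] D. Gavinsky, J. Kempe, I. Kerenidis, R. Raz and R. de Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. STOC 2007.

[HLM25] A. Hasegawa, F. Le Gall and A. Modanese. Maximum separation of quantum communication complexity with and without shared entanglement. arXiv:2505.16457, 2025.

[HW94] P. Hausladen and W. K. Wootters. A "pretty good" measurement for distinguishing quantum states. Journal of Modern Optics 41, 1994.

[JKN08] R. Jain, H. Klauck and A. Nayak. Direct product theorems for classical communication complexity via subdistribution bounds. STOC 2008.

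[M19] A. Montanaro. Quantum states cannot be transmitted efficiently classically. Quantum 3, 2019. arXiv:1612.06546.

[N91] I. Newman. Private vs. common random bits in communication complexity. Information Processing Letters 39, 1991.

[NP05] D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. Annals of Probability 33, 2005.

[O14] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
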